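\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[mathscr]{eucal}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{mainthm}{Theorem}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\renewcommand{\theta}{\vartheta}
\renewcommand{\phi}{\varphi}
\newcommand{\Proof}{\noindent\textbf{Proof. }}
\newcommand{\qqed}{\qed\medskip}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\T}{\mathbb T}
\newcommand{\K}{\mathcal K}
\newcommand{\LL}{\mathcal L}
\newcommand{\Toepl}{\mathscr T}
\newcommand{\Afree}{\Toepl *_\theta\!\Toepl}
\newcommand{\Atens}{\Toepl\otimes_\theta\Toepl}
\DeclareMathOperator{\id}{id}

\begin{document}
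\title[Twisted Isometries via Dilation]{On Isometries with Twisted Commutation Relations and the Dilation of a Contraction}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{46L05 (Primary); 46L80, 47A20 (Secondary)}
\keywords{universal $C^*$-algebra, isometries, twist, exactness, $K$-theory, dilation}

\begin{abstract}
Two isometries $u$ and $v$ can commute up to a scalar in a strong sense, $u^*v=e^{-2\pi i\theta}vu^*$, or in a weak sense, $uv=e^{2\pi i\theta}vu$. Weber showed that the universal $C^*$-algebra $\Atens$ of the strong relation is nuclear, that the universal $C^*$-algebra $\Afree$ of the weak relation is not exact, and that both have the $K$-groups of $\C$.

We give a short proof which needs no structure theory of these algebras. Both statements on $\Afree$ come from the isometric dilation of a single contraction. It shows that $(1-uu^*)v$ is a universal contraction, and it provides one homotopy which computes the $K$-groups of both algebras. The same homotopy works for any finite number of isometries.
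\end{abstract}

\maketitle

\section*{Introduction}

\noindent
Fix $\theta\in\R$ and put $\lambda=e^{2\pi i\theta}$. For unitaries $u$ and $v$, the relations $uv=\lambda vu$ and $u^*v=\bar\lambda vu^*$ are equivalent, and they define the rotation algebra. For isometries, the second relation is strictly stronger. So there are two universal $C^*$-algebras, the \emph{free twist} $\Afree$ for the first relation and the \emph{tensor twist} $\Atens$ for the second. We reprove the two main results of Weber's article \cite{We13} about them.

\begin{mainthm}
Let $\theta\in\R$ be arbitrary.
\begin{itemize}
\item[(1)] $\Atens$ is nuclear, and $\Afree$ is not exact.
\item[(2)] For both algebras, $K_0\cong\Z$ with generator $[1]$, and $K_1=0$.
\end{itemize}
\end{mainthm}

For $\theta=0$, part (2) answers Murphy's question \cite{M94} about the $K$-theory of the universal $C^*$-algebra $C^*(\N^2)$ of two commuting isometries.

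The proof in \cite{We13} first determines the structure of $\Afree$. A Wold decomposition of $uv$ leads to a faithful model of the algebra, in which the ideal generated by the defect projections is identified with $(\mathcal C(S^1)*_\C\C^2)\otimes\K$. This gives non-exactness. The $K$-groups are then assembled from Cuntz's theorem on free products \cite{C82}, the Pimsner--Voiculescu sequence \cite{PV80} and two further six-term sequences.

We use none of these steps. For the \textbf{first main result}, we write down a representation in which $(1-uu^*)v$ is a prescribed contraction, up to a zero summand. Taking exponentials then embeds $C^*(\F_2)$ into $\Afree$. For the \textbf{second main result}, we adjoin the isometries one at a time and show that the $K$-groups never change. The reason is that the isometric dilation of $tv$ satisfies the same relation as $v$, with $u$ replaced by $\mathrm{diag}(u,\lambda u,\lambda^2u,\ldots)$. As $t$ goes from $1$ to $0$, this dilation moves to the unilateral shift, and $v$ disappears. This is Pimsner's homotopy for Toeplitz algebras \cite{Pi97}. Our observation is that it needs no relation between $u^*$ and $v$.

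Section \ref{SectTwist} contains the definitions, the dilation and a discussion of earlier work. Nuclearity is proved in Section \ref{SectNucl}, non-exactness in Section \ref{SectExact}, and the $K$-groups are computed in Section \ref{SectK}. These three sections are independent of each other. The standard facts that we quote are stated in an appendix.

\section{The two twists and the dilation of a contraction}\label{SectTwist}

\noindent
Homomorphisms are always $^*$-homomorphisms, and tensor products without a subscript are minimal. The Toeplitz algebra $\Toepl$ is the universal $C^*$-algebra of one isometry $u$.

\begin{defn}
The \emph{tensor twist} $\Atens$ and the \emph{free twist} $\Afree$ are the universal unital $C^*$-algebras with generators $u,v$, subject to $u^*u=v^*v=1$ and to
\[u^*v=\bar\lambda vu^*\quad\text{for }\Atens,\qquad\qquad uv=\lambda vu\quad\text{for }\Afree.\]
\end{defn}

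Let $(e_n)_{n\geq0}$ be the standard basis of $\ell^2=\ell^2(\N_0)$, and let $e_{mn}$ be the matrix units of the algebra $\K$ of compact operators on $\ell^2$. We write $S$ for the shift $Se_n=e_{n+1}$ and put
\[S_+:=S-e_{10}=S(1-e_{00}).\]
The following isometry goes back to Sch\"affer \cite{S55}.

\begin{lem}\label{LemDil}
Let $c$ be a contraction in a unital $C^*$-algebra $A$. Then
\[V(c):=e_{00}\otimes c+e_{10}\otimes(1-c^*c)^{1/2}+S_+\otimes1\]
is an isometry in $\LL(\ell^2)\otimes A$, and $(e_{00}\otimes1)V(c)=e_{00}\otimes c$.
\end{lem}
\Proof The partial isometries $e_{00}$, $e_{10}$ and $S_+$ have mutually orthogonal ranges. This gives the last formula, and also
\[V(c)^*V(c)=e_{00}\otimes c^*c+e_{00}\otimes(1-c^*c)+(1-e_{00})\otimes1=1.\]
\qqed

Before turning to the proofs, we describe earlier work and what we take from it.

Nuclearity of $\Atens$ is due to Proskurin \cite{Pr00}. Other proofs use an extension by a defect ideal \cite{We13} or Rieffel deformation \cite{JKP24}. Section \ref{SectNucl} is the usual averaging argument for compact group actions (cf. \cite[Sect. 4.5]{BO08}). It is included for completeness and is not new.

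J\o rgensen, Proskurin and Samo\u\i lenko \cite{JPS05} showed that $\Afree$ is $^*$-wild and hence not nuclear. For $\theta=0$, Murphy \cite{M96} described the defect ideal and proved non-nuclearity. Non-exactness and an embedding of $C^*(\F_2)$ were obtained in \cite{We13} from the Berger--Coburn--Lebow model \cite{BCL78}. A recent account of the twisted model is in \cite{GS26}. The representation in Section \ref{SectExact} is a variant of the operators in that model. It was suggested by the theorem of Bercovici, Douglas and Foias \cite{BDF12} that every contractive analytic function is the characteristic function of a pair of commuting isometries. We only have to construct an example, so no model theorem is needed.

The $K$-groups of the tensor twist of $n$ isometries are computed in \cite{BS23} and \cite{JKP24}. For the free twist, the only earlier computation we know is the one in \cite{We13}, for two isometries. The method of Section \ref{SectK} comes from the treatment of Toeplitz algebras by Pimsner and Voiculescu \cite{PV80}, Cuntz \cite{C84} and, most closely, Pimsner \cite[Th. 4.4]{Pi97}. The case $X=B$ of Theorem \ref{ThmAdjoin} is theirs, and it covers $\Atens$. The free twist requires a set $X$ that is not self-adjoint, and we give the complete argument in that generality.

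\section{Nuclearity of $\Atens$}\label{SectNucl}

\noindent
The strong relation lets us sort every monomial. Averaging over the torus then leaves a commutative algebra.

\begin{thm}\label{ThmNucl}
$A=\Atens$ is nuclear.
\end{thm}
\Proof From $v^*u^*vu=\bar\lambda$ we get $(uv-\lambda vu)^*(uv-\lambda vu)=0$, so $uv=\lambda vu$. Hence each of $u,u^*$ commutes with each of $v,v^*$ up to a scalar, and the monomials $u^ku^{*l}v^mv^{*n}$ span a dense subspace of $A$. The projections $u^ku^{*k}$ and $v^mv^{*m}$ form two decreasing sequences. They commute with each other because the scalars cancel, so they generate a commutative $C^*$-algebra $F$.

Let $C$ be a $C^*$-algebra and let $q:A\otimes_{\max}C\to A\otimes C$ be the quotient map. The group $\T^2$ acts continuously on both algebras by $u\mapsto z_1u$, $v\mapsto z_2v$, and $q$ is equivariant. Averaging over $\T^2$ gives a faithful positive map $E$ on $A\otimes_{\max}C$ which preserves $\ker q$. It annihilates the monomials unless $k=l$ and $m=n$, so its range lies in the closure of the algebraic tensor product $F\odot C$. On this closure $q$ is isometric, because $F\odot C$ has only one $C^*$-norm (A.1). Thus $q(y)=0$ implies $E(y^*y)=0$, and so $y=0$.
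\qqed

\section{A universal contraction in $\Afree$}\label{SectExact}

\noindent
The element $(1-uu^*)v$ is a contraction. We show that the weak relation puts no other restriction on it.

\begin{prop}\label{PropContr}
For each contraction $c$ on a Hilbert space $H$, there is a unital representation $\rho$ of $\Afree$ on $\ell^2\otimes\ell^2\otimes H$ with
\[\rho\big((1-uu^*)v\big)=e_{00}\otimes e_{00}\otimes c.\]
\end{prop}
\Proof Let $P:=e_{00}\otimes1\in\LL(\ell^2\otimes H)$, and define a unitary $D$ on $\ell^2$ by $De_n=\bar\lambda^ne_n$. On $\ell^2\otimes(\ell^2\otimes H)$, put
\[u':=S\otimes1,\qquad v':=\big(1\otimes P+S\otimes(1-P)\big)\big(D\otimes V(c)\big).\]
Both factors of $v'$ are isometries. The first one commutes with $u'$, and $SD=\lambda DS$. Hence $u'v'=\lambda v'u'$, and $u\mapsto u'$, $v\mapsto v'$ defines a representation $\rho$. Since $1-u'u'^*=e_{00}\otimes1$, $e_{00}S=0$ and $e_{00}D=e_{00}$, Lemma \ref{LemDil} gives
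\[(1-u'u'^*)v'=e_{00}\otimes PV(c)=e_{00}\otimes e_{00}\otimes c.\]
\qqed

\begin{thm}\label{ThmExact}
The full group $C^*$-algebra $C^*(\F_2)$ embeds unitally into $\Afree$. In particular, $\Afree$ is not exact.
\end{thm}
\Proof Put $x:=(1-uu^*)v$. Define a unital homomorphism $\gamma:C^*(\F_2)\to\Afree$ by sending the free generators $g_1,g_2$ to the unitaries
\[\gamma(g_1):=\exp\big(\pi i(x+x^*)\big),\qquad\gamma(g_2):=\exp\big(\pi(x-x^*)\big).\]
Represent $C^*(\F_2)$ faithfully and unitally on a Hilbert space $H$. By the spectral theorem, $g_k=\exp(2\pi ih_k)$ with self-adjoint $h_k\in\LL(H)$ of norm at most $\frac12$. Then $c:=h_1+ih_2$ is a contraction. Let $\rho$ be the corresponding representation from Proposition \ref{PropContr}.

The subspace $e_0\otimes e_0\otimes H\cong H$ reduces $\rho(x)$, which acts on it as $c$. Since $c+c^*=2h_1$ and $c-c^*=2ih_2$, the operator $\rho\gamma(g_k)$ acts on it as $g_k$. So $\rho\gamma$ contains a faithful representation, and $\gamma$ is injective. Non-exactness now follows from (A.2).
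\qqed

\section{The $K$-groups of the two twists}\label{SectK}

\noindent
The algebras $\Toepl$, $\Afree$ and $\Atens$ all arise from the following construction. We prove that it preserves $K$-theory.

\begin{defn}
Let $B$ be a unital $C^*$-algebra, $\alpha$ an automorphism of $B$, and $X\subseteq B$ any subset. We write $B[\alpha,X]$ for the universal unital $C^*$-algebra generated by the image of a unital homomorphism $j:B\to B[\alpha,X]$ and an isometry $v$ such that
\[j(x)\,v=v\,j(\alpha(x))\qquad\text{for all }x\in X.\]
\end{defn}

If $\alpha$ is the automorphism $u\mapsto\lambda u$ of $\Toepl$, then by definition
\begin{equation}\label{EqThree}
\Toepl=\C[\id,\emptyset],\qquad\Afree=\Toepl[\alpha,\{u\}],\qquad\Atens=\Toepl[\alpha,\{u^*\}].
\end{equation}

We need the standard way of subtracting two homomorphisms that agree modulo an ideal. Such pairs are Cuntz's quasi-homomorphisms \cite{C87}.

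\begin{lem}\label{LemPairs}
Let $J$ be an ideal in a $C^*$-algebra $E$. Every pair of homomorphisms $\phi,\psi:A\to E$ that agree modulo $J$ induces a map $[\phi,\psi]:K_*(A)\to K_*(J)$, and the following rules hold.
\begin{itemize}
\item[(a)] $[\phi,\psi]f_*=[\phi f,\psi f]$ for every homomorphism $f$ into $A$. Likewise, $(g|_J)_*[\phi,\psi]=[g\phi,g\psi]$ if $g:E\to E'$ maps $J$ into an ideal $J'$.
\item[(b)] If $(\phi_t)_{t\in[0,1]}$ is a homotopy and each $\phi_t$ agrees with $\psi$ modulo $J$, then $[\phi_0,\psi]=[\phi_1,\psi]$.
\item[(c)] If $\sigma:A\to J$ is a homomorphism with $\sigma(A)\psi(A)=0$, then $[\sigma+\psi,\psi]=\sigma_*$.
\end{itemize}
\end{lem}
\Proof Let $\widehat E:=\{(y,z)\in E\oplus E\mid y-z\in J\}$. The maps $\iota(y)=(y,0)$ and $(y,z)\mapsto z$ form an exact sequence $0\to J\to\widehat E\to E\to0$, which is split by $z\mapsto(z,z)$. The homomorphisms $(\phi,\psi)$ and $(\psi,\psi)$ from $A$ to $\widehat E$ have the same second coordinate. By split exactness, there is a unique map $[\phi,\psi]$ with
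\[\iota_*[\phi,\psi]=(\phi,\psi)_*-(\psi,\psi)_*.\]
Now (a) is functoriality and (b) is homotopy invariance. For (c), note that $(\sigma+\psi,\psi)$ is the orthogonal sum of $\iota\sigma$ and $(\psi,\psi)$.
\qqed

\begin{thm}\label{ThmAdjoin}
For all $B$, $\alpha$ and $X$, the map $j_*:K_*(B)\to K_*(B[\alpha,X])$ is an isomorphism.
\end{thm}
\Proof Write $A:=B[\alpha,X]$. Let $\sigma_A:A\to\K\otimes A$ and $\sigma_B:B\to\K\otimes B$ be the corner embeddings $y\mapsto e_{00}\otimes y$. Both are isomorphisms on $K$-theory.

For $b\in B$, consider the diagonal matrix
\[\Delta(b):=\mathrm{diag}\big(b,\alpha(b),\alpha^2(b),\ldots\big)\]
in the multiplier algebra $M(\K\otimes B)$. Comparing matrix entries gives
\begin{equation}\label{EqCov}
\Delta(b)\,(T\otimes1)=(T\otimes1)\,\Delta(\alpha(b))\qquad\text{for }T\in\{S,\,e_{10},\,S_+\}.
\end{equation}
The projection $Q:=(1-e_{00})\otimes1$ commutes with $\Delta(B)$, and $S_+\otimes1$ is an isometry in the corner $QM(\K\otimes B)Q$. So the universal property of $A$ yields homomorphisms $\phi,\psi:A\to M(\K\otimes B)$ with
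\begin{align*}
\phi(j(b))&=\Delta(b),&\phi(v)&=S\otimes1,\\
\psi(j(b))&=Q\Delta(b),&\psi(v)&=S_+\otimes1.
\end{align*}
On the generators they differ by $e_{00}\otimes b$ and $e_{10}\otimes1$, so they agree modulo $\K\otimes B$. Put
\[\kappa:=[\phi,\psi]:K_*(A)\to K_*(\K\otimes B).\]
Since $\phi j=\sigma_B+\psi j$ is an orthogonal sum, Lemma \ref{LemPairs}(a),(c) gives
\begin{equation}\label{EqOne}
\kappa\,j_*=(\sigma_B)_*.
\end{equation}

For the other composition, let $\tilde\jmath:M(\K\otimes B)\to M(\K\otimes A)$ be the extension of $\id\otimes j$, which applies $j$ to each matrix entry. For $t\in[0,1]$, Lemma \ref{LemDil} provides the isometry
\[V(tv)=t\,e_{00}\otimes v+\sqrt{1-t^2}\;e_{10}\otimes1+S_+\otimes1\in M(\K\otimes A).\]
For $x\in X$, each of its three summands $R$ satisfies
\[\tilde\jmath(\Delta(x))\,R=R\,\tilde\jmath(\Delta(\alpha(x))).\]
For the first summand this is the defining relation of $A$, and for the other two it follows from \eqref{EqCov}. Hence there are homomorphisms $\phi_t:A\to M(\K\otimes A)$ with
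\[\phi_t(j(b))=\tilde\jmath(\Delta(b)),\qquad\phi_t(v)=V(tv).\]
The path $t\mapsto\phi_t(a)$ is norm continuous for the generators $a$, and thus for all $a\in A$. On the generators we also read off that each $\phi_t$ agrees with $\tilde\jmath\psi$ modulo $\K\otimes A$, and that
\[\phi_0=\tilde\jmath\phi,\qquad\phi_1=\sigma_A+\tilde\jmath\psi,\]
where the sum is orthogonal. The three rules of Lemma \ref{LemPairs}, in order, give
\begin{equation}\label{EqTwo}
(\id\otimes j)_*\,\kappa=[\phi_0,\tilde\jmath\psi]=[\phi_1,\tilde\jmath\psi]=(\sigma_A)_*.
\end{equation}

So $\kappa$ is surjective by \eqref{EqOne} and injective by \eqref{EqTwo}. Therefore $j_*=\kappa^{-1}(\sigma_B)_*$ is an isomorphism.
\qqed

\begin{thm}\label{ThmK}
For $A=\Afree$ and for $A=\Atens$, we have $K_0(A)=\Z[1]\cong\Z$ and $K_1(A)=0$.
\end{thm}
\Proof By \eqref{EqThree} and Theorem \ref{ThmAdjoin}, both unital maps $\C\to\Toepl\to A$ are isomorphisms on $K$-theory.
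\qqed

Theorems \ref{ThmNucl}, \ref{ThmExact} and \ref{ThmK} together prove the theorem of the introduction. Since Theorem \ref{ThmAdjoin} can be iterated, it also answers Murphy's question for $C^*(\N^n)$ with $n$ arbitrary, and for its twisted versions.

\begin{cor}
Let $\lambda_{ik}\in\T$ for $1\leq i<k\leq n$. Let $A_n$ be the universal $C^*$-algebra of isometries $s_1,\ldots,s_n$, where for each pair $i<k$ we impose either $s_is_k=\lambda_{ik}s_ks_i$, or $s_i^*s_k=\bar\lambda_{ik}s_ks_i^*$, or no relation. Then $K_0(A_n)=\Z[1]\cong\Z$ and $K_1(A_n)=0$.
\end{cor}
\Proof Let $A_{n-1}$ be the universal $C^*$-algebra of the first $n-1$ generators and their relations, with $A_0=\C$. These relations survive multiplication of the generators by scalars of modulus one, so $\alpha(s_i):=\lambda_{in}s_i$ defines an automorphism of $A_{n-1}$. Then $A_n=A_{n-1}[\alpha,X]$, where $X$ contains $s_i$, or $s_i^*$, or neither, according to the choice for the pair $i<n$. Apply Theorem \ref{ThmAdjoin} and induction.
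\qqed

\section*{Appendix}

\noindent
Beyond basic $C^*$-algebra theory, the proofs use only the following facts.\medskip

\noindent\textbf{A.1 Nuclearity.} A $C^*$-algebra $A$ is nuclear if $A\otimes_{\max}C\to A\otimes C$ is injective for every $C^*$-algebra $C$. Equivalently, $A\odot C$ always has a unique $C^*$-norm. Commutative $C^*$-algebras are nuclear \cite[Ch. 2 and 3]{BO08}.\medskip

\noindent\textbf{A.2 Exactness.} Every $C^*$-subalgebra of an exact $C^*$-algebra is exact \cite{BO08}. The full group $C^*$-algebra $C^*(\F_2)$ is not exact, by Wassermann's theorem (\cite{Wa76}, see also \cite[Sect. 3.7]{BO08}).\medskip

\noindent\textbf{A.3 $K$-theory.} The functors $K_0$ and $K_1$ are homotopy invariant and split exact. They are additive on homomorphisms with orthogonal ranges, and they turn the corner embedding $A\to\K\otimes A$ into an isomorphism. Finally, $K_0(\C)=\Z[1]\cong\Z$ and $K_1(\C)=0$. See \cite{RLL00}. Bott periodicity and the six-term sequence are not used.

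\end{document}
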